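\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{coragain}{Corollary~\ref{cor:main}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\partial}
\newcommand{\lex}{\trianglelefteq}

\title{Maximal Suffixes and Unbordered Words:\\
       A Short Proof of the Extended Duval Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Suppose that a word begins with an unbordered word of length $n$
  and has no longer unbordered factor. Harju and Nowotka proved that
  it has period $n$ as soon as its length is at least $2n-1$. This
  bound is optimal, and the statement is known as the extended Duval
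  conjecture.

  We give a short, self-contained proof. It rests on one lemma that
  compares products of prefixes of the two maximal suffixes of a word,
  taken for opposite orders of the alphabet.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The period $\per(x)$ of a word $x$ and the length $\mu(x)$ of its
longest unbordered factors are two measures of how repetitive $x$ is.
They satisfy $\mu(x)\leq\per(x)$. In 1979, Ehrenfeucht and
Silberger~\cite{ES} and Assous and Pouzet~\cite{AP} began to study how
long $x$ has to be, in terms of $\mu(x)$, to force equality.

The central case is the one where a longest unbordered factor stands
at the beginning. If $w$ is unbordered and $\mu(wu)=|w|$, then $wu$ is
called a \emph{Duval extension} of $w$. It is \emph{trivial} when
$\per(wu)=|w|$. For instance, $abaabb.aaba$ is a nontrivial Duval
extension of $abaabb$.

Duval~\cite{Duval} showed in 1982 that $|x|\geq4\mu(x)-6$ forces
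$\per(x)=\mu(x)$, and he conjectured that $|u|<|w|$ in every
nontrivial Duval extension $wu$. Harju and Nowotka~\cite{HN} proved
the conjecture in 2003, in the following sharp form.

\begin{theorem}\label{thm:main}
  Every nontrivial Duval extension $wu$ of $w$ satisfies $|u|<|w|-1$.
\end{theorem}

The theorem has a consequence for arbitrary words. We state it with
the constant from the journal version of~\cite{HN}; the preprint has
$3\mu(x)-2$.

\begin{corollary}\label{cor:main}
  A nonempty word $x$ with $|x|\geq3\mu(x)-3$ satisfies
  $\per(x)=\mu(x)$.
\end{corollary}

The original proof is a long case analysis. It relies on the critical
factorization theorem, on recursively defined sequences of borders
from~\cite{Duval}, and on a theorem about minimal Duval extensions.
Holub~\cite{Holub} found a much shorter proof by means of
lexicographically maximal suffixes. That is the simplest earlier proof
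known to us, and the closest to ours. Later, Holub and Nowotka studied
the extensions with $|u|=|w|-2$ in~\cite{HolubNowotka1}, and they
showed in~\cite{HolubNowotka2} that the best coefficient in
Corollary~\ref{cor:main} is $7/3$. For recent algorithmic work on
$\mu$, see Mieno~\cite{Mieno}.

This paper proves Theorem~\ref{thm:main} in three short steps, with no
subcases to follow and no appeal to other results. Let $|u|=|w|-1$.
First, neither of the two maximal suffixes of $w$ occurs again in
$wu$. Second, for each of them, $wu$ ends with a long product of its
prefixes. Comparing the two products shows that $u$ ends with one of
the maximal suffixes, less its last letter. Third, this agreement of
$u$ with $w$ spreads to the left over all of $u$.

The comparison in the second step, Lemma~\ref{lem:key}, is our
contribution. The other ingredients are known in substance, although
we prove them all. Maximal suffixes for two opposite orders come from
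Crochemore and Perrin~\cite{CP}. Their use for Duval's conjecture,
including the first step, is due to Holub~\cite{Holub}. Factoring a
word into prefixes by removing borders goes back to
Duval~\cite{Duval}. Lemma~\ref{lem:mismatch} is a variant of Lemma~3.1
in the preprint of~\cite{HN}. Lemma~\ref{lem:spread} takes the place
of Duval's result on words in which a longest unbordered factor occurs
twice. Our account of~\cite{Holub} is from memory, so the claim that
Lemma~\ref{lem:key} is new is made only to the best of our knowledge.

Section~\ref{sec:notations} fixes the terminology, and
Section~\ref{sec:lemmas} contains the three lemmas. The theorem and
its corollary are proved in Section~\ref{sec:main}, and
Section~\ref{sec:concl} has some closing remarks.

\section{Notations}\label{sec:notations}
Words are finite sequences of letters from an alphabet $A$. We write
$|x|$ for the length of $x$ and $\eps$ for the empty word. A prefix of
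$x$ is \emph{proper} if it differs from $x$; it may be empty.
A \emph{product of prefixes} of $x$ is a concatenation of zero or more
prefixes of $x$.

A \emph{border} of $x$ is a nonempty proper prefix of $x$ that is also
a suffix of $x$. A nonempty word without a border is
\emph{unbordered}. The shortest border of a word is unbordered, and
two distinct occurrences of an unbordered word never overlap. For
$x\neq\eps$, the greatest length of an unbordered factor of $x$ is
denoted by $\mu(x)$. The word $x$ \emph{has period} $n\geq1$ if any
two of its letters at distance $n$ are equal, and $\per(x)$ is the
least such $n$. Factors longer than $\per(x)$ have a border, so
$\mu(x)\leq\per(x)$. Reversing a word changes neither $\mu$ nor
$\per$.

A total order $<$ on $A$ induces a \emph{lexicographic order} on
words: $x\lex y$ if $x$ is a prefix of $y$, or if $x=zax'$ and
$y=zby'$ with letters $a<b$. This order is total, and the definition
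gives at once:
\begin{itemize}
  \item[(L1)] if $x\lex y$, then $zx\lex zy$;
  \item[(L2)] if $x\lex y\lex xz$, then $x$ is a prefix of $y$.
\end{itemize}
Throughout, $\lex_0$ and $\lex_1$ are the lexicographic orders induced
by a total order on $A$ and by its opposite. In both of them, a word
is greater than its proper prefixes. The \emph{$\lex_i$-maximal
suffix} of a nonempty word $w$ is its greatest suffix $s$ with respect
to $\lex_i$. It is nonempty. It occurs only once in $w$, since another
occurrence would start a suffix of $w$ having $s$ as a proper prefix.

\begin{example}
  The maximal suffix of $abaabb$ is $bb$ when $a<b$, and it is $aabb$
  when $b<a$.
\end{example}

\section{Preliminary Results}\label{sec:lemmas}
We begin with the lemma on which the proof rests. It holds for every
nonempty word $w$, bordered or not.

\begin{lemma}\label{lem:key}
  For $i=0,1$, let $s_i$ be the $\lex_i$-maximal suffix of $w$, and
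  let $p_i$ be a product of prefixes of $s_i$. If $p_1$ is a suffix of
  $p_0$ and $s_0$ does not occur in $p_0$, then $p_1$ is a proper
  prefix of $s_1$.
\end{lemma}
\begin{proof}
  First we note that
  \begin{equation}\label{eq:product}
    s_i\lex_i ys_i
    \qquad\text{for every product $y$ of prefixes of $s_i$.}
  \end{equation}
  Indeed, this holds for $y=\eps$. If it holds for $y$ and $s_i=tt'$,
  then it holds for $ty$, since $tt'\lex_i ts_i\lex_i tys_i$ by the
  maximality of $s_i$ and~(L1).

  We may assume $p_1\neq\eps$. Then $p_1$ begins within one of the
  prefixes of $s_0$ that make up $p_0$. So we can write
  \[
    p_1=ty \qquad\text{and}\qquad s_0=ett',
  \]
  where $ep_1$ is a suffix of $p_0$ and $y$ is a product of prefixes
  of $s_0$. Put $r=tt'$. Both $t'$ and $r$ are suffixes of $w$, so
  maximality, (L1) and~\eqref{eq:product} give
  \[
    r\lex_0 ts_0\lex_0 p_1s_0
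    \qquad\text{and}\qquad
    r\lex_1 s_1\lex_1 p_1s_1 .
  \]
  If $r$ and $p_1$ had different letters at some position, then at the
  first such position the letter of $r$ would be the smaller one in
  both orders. Hence one of $r$ and $p_1$ is a prefix of the other.
  Now $r$ is not a prefix of $p_1$, because $s_0=er$ does not occur in
  $ep_1$. Thus $p_1$ is a proper prefix of $r$, and
  \[
    p_1\lex_1 r\lex_1 s_1\lex_1 p_1s_1
  \]
  with the first inequality strict. By~(L2), $p_1$ is a proper prefix
  of $s_1$.
\end{proof}

The second lemma describes what happens where a period breaks.

\begin{lemma}\label{lem:mismatch}
  Let $x=aqy$ end with $bq$, where $a$ and $b$ are distinct letters
  and $|y|\geq\mu(x)$. Then $x$ has an unbordered prefix that is
  longer than $aq$ and occurs at least twice in $x$.
\end{lemma}
\begin{proof}
  Let $at$ be the longest unbordered prefix of $aq$. The prefix of $x$
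  of length $|y|+|at|$ ends with $bt$. It is longer than $\mu(x)$, so
  it has a shortest border $h$. This is an unbordered prefix of $x$
  that occurs at least twice. Suppose $|h|\leq|aq|$. Then $h$ is a
  prefix of $at$ by the choice of $t$, and hence a suffix of $bt$.
  Since $h$ begins with $a\neq b$, it is a suffix of $t$. So $h$ is a
  border of $at$, a contradiction.
\end{proof}

It follows that a period of at least $\mu(x)$ cannot break once it has
lasted long enough.

\begin{lemma}\label{lem:spread}
  If $\mu(x)\leq n$ and a factor $g$ of $x$ with $|g|\geq2n-1$ has
  period $n$, then $x$ has period $n$.
\end{lemma}
\begin{proof}
  It suffices to show that the period survives when $g$ is extended by
  one letter within $x$. By symmetry, let the extension be $ag$. Write
  $g=qy$ with $|y|=n$. By periodicity, $g$ ends with $bq$ for some
  letter $b$. If $a\neq b$, then Lemma~\ref{lem:mismatch}, applied to
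  $ag$, gives an unbordered factor of length greater than
  $|aq|\geq n$, which is impossible. So $a=b$, and $ag$ has period $n$.
\end{proof}

\section{Main Result}\label{sec:main}
We can now prove the theorem of Harju and Nowotka.

\begin{mainagain}
  Every nontrivial Duval extension $wu$ of $w$ satisfies $|u|<|w|-1$.
\end{mainagain}
\begin{proof}
  Let $wu$ be a Duval extension of $w$ with $|w|=n$ and $|u|\geq n-1$.
  We have to show that $wu$ has period $n$. By Lemma~\ref{lem:spread},
  it is enough to treat its prefix of length $2n-1$, so we assume
  $|u|=n-1$. Then $w$ occurs only once in $wu$, since two occurrences
  would overlap. For $i=0,1$, let $s_i$ be the $\lex_i$-maximal suffix
  of $w$.

  \medskip\noindent
  \textbf{Step 1:} \emph{Each $s_i$ occurs only once in $wu$.}
  It occurs only once in $w$, so a second occurrence would end a
  prefix $f$ of $wu$ with $|f|>n$. The shortest border $h$ of $f$ is
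  unbordered, so $|h|\leq n$, and $h\neq w$ because $h$ occurs twice.
  Thus $h$ is a proper prefix of $w$. Both $h$ and $s_i$ are suffixes
  of $f$. If $|h|\leq|s_i|$, then $h$ is a border of $w$. If
  $|h|>|s_i|$, then $s_i$ occurs twice in $w$. Neither is possible.

  \medskip\noindent
  \textbf{Step 2:} \emph{The word $u$ ends with $s_0$ or $s_1$, less
  its last letter.}
  Start from $s_iu$ and, as long as the remaining word is longer than
  $n$, remove one of its borders from its right end. This gives
  $s_iu=g_ip_i$, where $1\leq|g_i|\leq n$ and $p_i$ is the product of
  the removed pieces. In particular,
  \begin{equation}\label{eq:length}
    |p_i|\geq|s_i|+|u|-n=|s_i|-1 .
  \end{equation}
  By Step~1, $s_i$ does not occur in $p_i$. Every piece is a prefix of
  $s_iu$ that does not contain $s_i$, and so it is a prefix of $s_i$.

  Both $p_0$ and $p_1$ are suffixes of $wu$. After exchanging the two
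  orders if necessary, $p_1$ is a suffix of $p_0$. By
  Lemma~\ref{lem:key}, $p_1$ is a proper prefix of $s_1$, and
  now~\eqref{eq:length} gives $s_1=p_1c$ for a letter $c$. Since
  $|p_1|\leq n-1$, the word $p_1$ is a suffix of $u$.

  \medskip\noindent
  \textbf{Step 3:} \emph{We have $w=uc$.}
  Write $w=vc$. The words $v$ and $u$ have the same length, and both
  end with $p_1$. Suppose $v\neq u$, and let $q$ be their longest
  common suffix. Then $v$ ends with $aq$ and $u$ ends with $bq$, for
  letters $a\neq b$. Apply Lemma~\ref{lem:mismatch} to the suffix
  $aqcu$ of $wu$, with $y=cu$ of length $n$. It shows that $aqc$
  occurs twice in $wu$. But $aqc$ ends with $p_1c=s_1$, which
  contradicts Step~1.

  Hence $wu=ucu$, and this word has period $n$.
\end{proof}

The bound cannot be lowered, as Harju and Nowotka observed.

\begin{example}[\cite{HN}]
  For $k,\ell\geq1$, take $w=a^kba^{k+\ell}bb$ and
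  $u=a^{k+\ell}ba^k$. Here $|u|=|w|-2$, and the Duval extension $wu$
  is nontrivial. The choice $k=\ell=1$ gives the example in
  Section~\ref{sec:introduction}.
\end{example}

The bound for arbitrary words needs no further tools.

\begin{coragain}
  A nonempty word $x$ with $|x|\geq3\mu(x)-3$ satisfies
  $\per(x)=\mu(x)$.
\end{coragain}
\begin{proof}
  Write $x=vwu$ with $w$ unbordered of length $n=\mu(x)$. Then
  $|v|+|u|\geq2n-3$. After reversing $x$ if necessary, we have
  $|u|\geq n-1$. The factor $wu$ has period $n$ by
  Theorem~\ref{thm:main}, and so does $x$ by Lemma~\ref{lem:spread}.
\end{proof}

\section{Conclusions}\label{sec:concl}
We have derived the extended Duval conjecture from a comparison of two
factorizations of the end of $wu$, one for each of two opposite
orders. The argument also shows where the sharp constant comes from.
By Lemma~\ref{lem:key}, the shorter product $p_1$ has length at most
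$|s_1|-1$, whereas the removal of borders gives it length at least
$|s_1|+|u|-|w|$. These bounds meet exactly when $|u|=|w|-1$, so the
extended conjecture needs no argument beyond the one for Duval's
original conjecture.

\end{document}
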